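# A short proof of the Brady–Guralnik–Lee theorem on perturbed right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Stallings [St] constructed a finitely presented group that is not of type $\mathrm F_3$. Bieri [Bi] identified it as the kernel of a map from a product of three free groups to $\mathbb Z$. Its Dehn function is quadratic [DERY].

More generally, finitely presented Bestvina–Brady kernels of right-angled Artin groups (RAAGs) have at most quartic Dehn function [Di]. Degrees 3 and 4 occur [Br, ABDDY], and these Dehn functions are now classified [CGM]. To go beyond degree 4, Brady, Guralnik and Lee introduced *perturbed RAAGs*. Their Main Theorem is the following.

**Theorem A** [BGL]. *For each $d\in\{0,1,2,\dots,\infty\}$ there is a perturbed RAAG whose kernel $K$ is of type $\mathrm F_2$ but not $\mathrm F_3$, and*

$$\delta_K(n)\asymp n^{d+3}\quad(d<\infty),\qquad \delta_K(n)\asymp e^n\quad(d=\infty).$$

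*Moreover, the perturbed RAAG is the fundamental group of a compact non-positively curved 3-dimensional cube complex, and $K$ is not of type $\mathrm{FP}_3$.*

The only proof I know of is the original one, which is written for $d\ge2$. It uses Morse theory, a calculus of "fan" diagrams, the dimpling and pushing of fillings, and a three-stage construction of embedded discs.

Two later results are related. Brady and Soroko [BS] realise every polynomial degree by subgroups of RAAGs, but their groups are doubles of free-by-cyclic groups and so have finite classifying spaces. Kropholler and Llosa Isenrich [KL] construct groups of type $\mathrm F_{n-1}$ but not $\mathrm F_n$ with prescribed Dehn function, starting from a group that already has that Dehn function.

**What is new.** We prove Theorem A, for all $d$ at once, using a seven-vertex graph with one marked edge. The kernel turns out to be the double of a free-by-cyclic group with *one extra relation*:

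$$K=\langle X,\sigma,\tau\mid \sigma^{-1}x\sigma=\phi(x)=\tau^{-1}x\tau\ \ (x\in X),\quad prp^{-1}=qrq^{-1}\rangle .$$

The upper bound comes from replacing $\tau$ by $\sigma$ in a word. The lower bound comes from counting corridors, and the failure of $\mathrm{FP}_3$ from an Euler characteristic. **Sections 2 and 3 contain the whole proof.**

Section 4 is a supplement. It gives a short proof of the same conclusion for the original examples [BGL, Theorem 6.1], in which an explicit cocycle replaces the embedded discs.

**Credit and tools.** The use of doubles to obtain such subgroups comes from [Bi] and [BBMS]. The corridor argument is the standard one for doubles; see [BBMS] and Bridson's bound quoted in [BS, §3]. The Euler characteristic argument is Milnor's [Mi].

No lemma of [BGL] is used. Besides van Kampen's lemma and the Wang sequence, we need two textbook facts.

* A cube complex whose links are flag is non-positively curved, and hence aspherical. For a square complex the condition says that the links have girth at least 4 [BH, II.5.20].
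* In the fundamental group of a compact non-positively curved complex, a null word of length $n$ is a product of $O(n^2)$ conjugates of relators, with conjugators of length $O(n)$ [BH, III.Γ.1.6].

As usual, $f\preceq g$ means that $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\asymp g$ means $f\preceq g\preceq f$. We write $F(X)$ for the free group on $X$ and $|\cdot|$ for reduced length.

## 2. The blocks

For $2\le m<\infty$, the *block* $S_m$ of [BGL], with their $a_0$ renamed $t$, is

$$S_m=\langle s,t,a_1,\dots,a_m\mid st=ts,\quad a_1t=ta_1,\quad a_ia_{i-1}=ta_i\ \ (2\le i\le m)\rangle .$$

Its *poles* are $s$ and $s'=a_m$. As the exponential block we take

$$S_\infty=\langle t,a_1,\dots,a_5\mid a_1t=a_5a_1,\quad a_ia_{i-1}=ta_i\ \ (2\le i\le 5)\rangle ,$$

with poles $s=a_1$ and $s'=a_3$. Remark 2 discusses this choice.

To form a *perturbed RAAG* [BGL, §3.1], take a finite graph and mark some of its edges with values $m$. No triangle may contain both a marked edge and, as its third vertex, an endpoint of another marked edge. In the presentation of the RAAG, replace the commutator of each marked edge by a copy of $S_m$ whose poles are the two endpoints. Make the new generators commute with every common neighbour of those endpoints.

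The *height* homomorphism $h$ sends all these generators to $1\in\mathbb Z$, and *the kernel* is $\ker h$.

**Lemma 1.** *Let $S=S_m$, where $2\le m\le\infty$.*

(a) *The link of the presentation complex of $S$ has girth at least 4. The four link vertices coming from the poles are pairwise non-adjacent.*

(b) *The kernel of $h$ on $S$ is a free group $F(Y)$ of finite rank. Let $\phi$ be its automorphism $f\mapsto s^{-1}fs$. If $m<\infty$, then $|\phi^k(y)|=O(n^{m-1})$ for $y\in Y$ and $|k|\le n$.*

(c) *There is $\xi\in Y$ such that, for all $k\ge0$ and $n\ge1$,*

$$|\phi^k(\xi^n)|\ge n\binom{k}{m-1}\quad(m<\infty),\qquad |\phi^k(\xi^n)|\ge c\rho^k\quad(m=\infty),$$

*where $c>0$ and $\rho>1$ are constants.*

*Proof.* (a) Write $a^-$ and $a^+$ for the initial and terminal ends of the edge $a$. Every relation has the form $ab=ca$, and contributes the four link edges $a^+b^\pm$ and $a^-c^\pm$. The relations above produce no loops, no repeated edges, and no edges among the four pole vertices.

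Every edge that misses $t^\pm$ has an endpoint not adjacent to $t^\pm$: either some $a_i^+$ with $i\ge2$, or $a_1^-$ when $m=\infty$. So no triangle contains $t^\pm$. Any other triangle would give, on forgetting signs, a triangle in the path $a_1,\dots,a_m$ or in the 5-cycle $a_1,\dots,a_5$. There is none.

(b) Put $x_i=a_it^{-1}$ for $i\ge1$, and also $x_0=st^{-1}$ if $m<\infty$. Let $Y$ be the set of the $x_i$. The relations become $t^{-1}x_it=\theta(x_i)$, where

$$\theta(x_i)=x_ix_{i-1}^{-1}\quad(i\ge2),\qquad
\begin{cases}\theta(x_0)=x_0,\ \ \theta(x_1)=x_1&(m<\infty),\\ \theta(x_1)=x_5x_4^{-1}x_1&(m=\infty).\end{cases}$$

The endomorphism $\theta$ of $F(Y)$ is onto, so it is an automorphism. Hence $S=F(Y)\rtimes\langle t\rangle$, and $\phi$ differs from $\theta$ by an inner automorphism.

Let $m<\infty$. For $i\ge2$ and $k\in\mathbb Z$, the lengths of $\theta^{k+1}(x_i)$ and $\theta^k(x_i)$ differ by at most $|\theta^k(x_{i-1})|$. Induction on $i\ge1$ gives $|\theta^k(x_i)|\le(|k|+1)^{i-1}$. Since $\phi^k(f)=x_0^{-k}\theta^k(f)x_0^k$ and $m\ge2$, the bound follows.

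(c) The maps $\phi$ and $\theta$ agree on the abelianisation. If $m<\infty$, let $\xi=x_m$ and let $\mu$ be the exponent sum of $x_1$. The binomial theorem gives

$$\mu(\phi^k(\xi))=(-1)^{m-1}\binom{k}{m-1}\qquad(k\in\mathbb Z).\tag{1}$$

If $m=\infty$, let $\xi=x_5$ and let $\beta>1$ satisfy $\beta^5=\beta+1$. Define $\mu\colon F(Y)\to\mathbb R$ by $\mu(x_i)=(-\beta)^{5-i}$. Then $\mu\circ\theta=(1+\beta)\mu$, so $\mu(\phi^k(\xi))=(1+\beta)^k$.

In both cases the claim follows from $|f|\ge|\mu(f)|/\max_{y\in Y}|\mu(y)|$. ∎

**Remark 2.** In [BGL] the exponential block is specified by a figure, which I have not compared with the presentation above. It is described there as a word-hyperbolic group that satisfies (a) and has a free kernel of finite rank. Every such block also satisfies (c), so all our proofs apply to it.

To see this, take any $\xi\in Y$. The elements $\phi^k(\xi)$ are distinct, because $S$ contains no $\mathbb Z^2$. So the geodesic rays $(s^k)$ and $(\xi s^k)$ are not asymptotic. The word $\phi^k(\xi)$ joins their $k$-th points while staying at height $k$, hence at distance at least $k$ from the identity. Exponential divergence of geodesics gives $|\phi^k(\xi^n)|\ge|\phi^k(\xi)|\ge c\rho^k$.

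## 3. Proof of Theorem A

Put $m=d+2$. Take a 4-cycle $s,c,b,e$, attach a pendant edge $ss'$ marked $m$, and join all five vertices to two new vertices $u$ and $v$. The resulting perturbed RAAG is

$$A=G\times F(u,v),\qquad G=S_m*_{\langle s\rangle}\big(F(s,b)\times F(c,e)\big).$$

Let $K$ be its kernel, and let $P$ be the presentation complex of $G$.

The link of $P$ is the union of the link of the block and a complete bipartite graph. They meet in the two vertices $s^\pm$, which are adjacent in neither. By Lemma 1(a), the link has girth at least 4. Thus $P$ is non-positively curved, and so is the 3-dimensional complex $P\times(S^1\vee S^1)$, whose fundamental group is $A$.

### Step 1. A finite presentation

Put $p=cs^{-1}$, $q=es^{-1}$ and $r=bs^{-1}$. The four commutator relations of the 4-cycle become

$$s^{-1}ps=p,\qquad s^{-1}qs=q,\qquad s^{-1}rs=prp^{-1}=qrq^{-1}.$$

Let $X=Y\cup\{p,q,r\}$. Extend $\phi$ to an automorphism of $F(X)$ by fixing $p$ and $q$ and sending $r$ to $prp^{-1}$. Then

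$$G=\langle X,s\mid s^{-1}xs=\phi(x)\ \ (x\in X),\quad prp^{-1}=qrq^{-1}\rangle ,$$

and $N=\ker(h|_G)$ is generated by $X$.

The projection $K\to F(u,v)$ has kernel $N$, and it sends $\sigma=su^{-1}$ and $\tau=sv^{-1}$ to a basis. Hence $K=N\rtimes F(\sigma,\tau)$, where both $\sigma$ and $\tau$ act as $s$ does. Since $N\rtimes\langle\sigma\rangle\cong G$, we obtain

$$K=\langle X,\sigma,\tau\mid \sigma^{-1}x\sigma=\phi(x),\ \ \tau^{-1}x\tau=\phi(x)\ \ (x\in X),\quad prp^{-1}=qrq^{-1}\rangle .$$

In particular, $K$ is of type $\mathrm F_2$.

### Step 2. The upper bound

Let $L(n)=\max\{|\phi^k(x)|:x\in X,\ |k|\le n\}$. Lemma 1(b) and the formula $\phi^k(r)=p^krp^{-k}$ give $L(n)=O(n^{m-1})$ when $m<\infty$. In every case $L$ grows at most exponentially.

Let $x\in X$, and let $g$ be a word in $\sigma,\tau$ of length at most $n$ with total exponent sum $k$. Then

$$g^{-1}xg\ \text{ can be converted to the reduced word }\phi^k(x)\text{ using at most } nL(n)\text{ relators.}\tag{2}$$

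Indeed, remove the letters of $g$ from the inside out. Each step passes between some $\phi^j(x)$ and $\phi^{j+1}(x)$, in one direction or the other, and costs at most $|\phi^j(x)|\le L(n)$ relators.

Now let $w$ be a null word of length at most $n$. Let $\bar w$ be the word obtained by replacing every $\tau$ by $\sigma$. The image of $w$ in $F(\sigma,\tau)$ is trivial, so $w$ is freely equal to a product of at most $n$ words $g^{-1}x^{\pm1}g$ as in (2). The outcome of (2) depends only on $x$ and $k$. Therefore $w$ and $\bar w$ can be converted to the same word, each at cost at most $n^2L(n)$.

Finally, $\bar w$ is a null word in $\langle X,\sigma\rangle\cong G$, so it has area $O(n^2)$. Thus

$$\delta_K(n)\le 2n^2L(n)+O(n^2).$$

This is $O(n^{m+1})=O(n^{d+3})$ for finite $d$, and at most exponential for $d=\infty$.

### Step 3. The lower bound

The word

$$w_n=\tau^{-n}\xi^n\tau^n\,\sigma^{-n}\xi^{-n}\sigma^n$$

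is null and has length $6n$. In any van Kampen diagram for $w_n$, each boundary letter $\tau^{-1}$ is joined to a boundary letter $\tau$ by a corridor of cells $\tau^{-1}x\tau=\phi(x)$. These $n$ corridors cannot cross, so they are nested.

Number the corridors $k=0,\dots,n-1$, starting next to $\xi^n$. The inner side of corridor $k$ has one letter of $X^{\pm1}$ for each cell, and it represents $\tau^{-k}\xi^n\tau^k=\phi^k(\xi^n)$ in $N$. Killing $p,q,r$ retracts $G$ onto $S_m$, and hence $N$ onto $F(Y)$. So corridor $k$ has at least $|\phi^k(\xi^n)|$ cells, and

$$\operatorname{Area}(w_n)\ge\sum_{k=0}^{n-1}|\phi^k(\xi^n)|.$$

By Lemma 1(c), this is at least $n\binom nm\asymp n^{d+3}$ for finite $d$, and at least $c\rho^{n-1}$ for $d=\infty$.

### Step 4. The kernel is not of type $\mathrm{FP}_3$

The block has Euler characteristic 0, and $P$ has three more edges and four more squares. So $\chi(P)=1$ and $\chi(A)=-1$.

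Use rational homology. Then $H_i(K)$ is finite-dimensional for $i\le2$ by Step 1. It vanishes for $i>3$, because $A$ has a 3-dimensional classifying space. If $H_3(K)$ were finite-dimensional, the alternating sum of dimensions in the Wang sequence

$$\cdots\to H_i(K)\to H_i(K)\to H_i(A)\to H_{i-1}(K)\to\cdots$$

would give $\chi(A)=0$. Hence $H_3(K)$ is infinite-dimensional, and $K$ is of neither type $\mathrm{FP}_3$ nor type $\mathrm F_3$.

This proves Theorem A. ∎

## 4. Supplement: the original examples

This section is not needed for Theorem A, and it reuses some letters with new meanings.

Let $\Delta$ be the union of the cone from $u$ on the pentagon $x,s,s',y,z$ and the cone from $v$ on the pentagon $x,s,s',y,w$. It is a disc with boundary $x,z,y,w$. This is the 1-orthoplex of [BGL, §5], with its edges read off from the commutation relations used there.

Let $\Sigma$ be the flag 2-sphere obtained by doubling $\Delta$ along its boundary. Mark both copies of $ss'$ with $d$. Let $A$ be the resulting perturbed RAAG, $V$ its standard generating set, and $K$ its kernel.

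**Theorem B** [BGL, Theorem 6.1]. *For $2\le d\le\infty$, these groups satisfy the conclusions of Theorem A.*

We have $A=\pi_1Z$ for a one-vertex cube complex $Z$ with one *piece* for each triangle of $\Sigma$. The piece is a 3-torus, unless the triangle contains a marked edge, in which case it is the product of the block complex with a circle.

The link of $Z$ is obtained from the flag link for the RAAG on the unmarked edges by attaching two copies of the flag complex (link of the block)$\,*\,\{u^\pm,v^\pm\}$. By Lemma 1(a), each is attached along a subcomplex that is full on both sides. Every clique therefore lies in one of these three flag complexes, and $Z$ is non-positively curved.

Blocks and tori both have Euler characteristic 0, so $\chi(Z)=1-\chi(\Sigma)=-1$, as for the unperturbed RAAG. Once $K$ is known to be finitely presented, Step 4 shows that it is not of type $\mathrm{FP}_3$.

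### 4.1 Finite presentation and upper bound

We adapt the rewriting arguments of Gersten–Short [GS] and Dison [Di]. Let $L$ now be the growth function of $\phi$ on $F(Y)$, so that $L(n)=O(n^{d-1})$ for finite $d$.

An *edge set* is either the generating set of one of the two blocks, or a pair of generators that are declared to commute and do not lie in the same block. The corresponding group, $S_d$ or $\mathbb Z^2$, has free kernel, with basis $Y$ or $\{ab^{-1}\}$ respectively. Let $B$ be the disjoint union of these bases.

For $a,b$ in a common edge set and $k\in\mathbb Z$, let $W_k(a,b)$ be the reduced word for $a^kb^{-k}$ in the corresponding basis.

Let $\Lambda$ be the simplicial complex on $V$ whose maximal simplices are the generating sets of the pieces. It is $\Sigma$ with each marked edge thickened to a simplex, so it is simply connected. For an edge path $\gamma$ in $\Lambda$, let $W_k(\gamma)$ be the product of the words $W_k(a,b)$ along $\gamma$.

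**Claim.** *There is a finite set $R$ of words in $B$, all trivial in $K$, such that for each fixed closed path $\gamma$ the word $W_k(\gamma)$ has $R$-area $O(k^2L(|k|))$.*

*Proof.* Since $\Lambda$ is simply connected, it suffices to treat a triangle $a,b,c$. If it lies in one block, the word is freely trivial.

Otherwise, after relabelling, $a$ and $b$ lie in an edge set with group $E$, and $c$ commutes with every member of that set. Consider the homomorphism $E\to K$ given by $f\mapsto fc^{-h(f)}$. Present $E$ finitely on the edge set together with the basis of its kernel. These generators map to letters of $B^{\pm1}$, and we put the images of the relators into $R$.

The word $W_k(a,b)W_k(b,c)W_k(c,a)$ is the image of $W_k(a,b)b^ka^{-k}$. If $E=\mathbb Z^2$, the latter has area $O(k^2)$. If $E=S_d$, rewrite $a^kb^{-k}$, at cost $O(|k|)$, as a product of $O(|k|)$ conjugates of letters of $Y^{\pm1}$ by powers $s^j$ with $|j|\le|k|$. Applying (2) to each conjugate gives a word freely equal to $W_k(a,b)$, at total cost $O(k^2L(|k|))$. ∎

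For each $a\in V$, fix a path $\gamma_a$ from $s$ to $a$ in $\Lambda$. To each edge of $\widetilde Z$ labelled $a$ and running from height $k$ to height $k+1$, assign the word

$$W_k(\gamma_a)\,W_{k+1}(\gamma_a)^{-1}.$$

This word represents $s^kas^{-k-1}$. Extend the assignment multiplicatively to a map $\Theta$ on edge paths. On paths that start and end at height 0, $\Theta$ preserves the group element represented. In particular, $B$ generates $K$.

Apply $\Theta$ to the boundary of a square $ab=ce$ whose lowest vertex has height $k$. After a cyclic permutation, four applications of the Claim convert the result to

$$W_k(c,a)\,W_{k+1}(a,b)\,W_{k+2}(b,e)\,W_{k+1}(e,c).$$

This is a word in a single free basis, and it represents $c^k(abe^{-1}c^{-1})c^{-k}=1$. So it is freely trivial.

For each $\beta\in B$, choose a word $\hat\beta$ in $V$ representing it, and add the relation $\beta=\Theta(\hat\beta)$ to $R$. A null word $U$ of length $n$ in $B$ can then be converted to $\Theta(\hat U)$ at cost $n$. The loop $\hat U$ has a filling by $O(n^2)$ squares, at heights of absolute value $O(n)$. Applying $\Theta$ to this filling shows that $K=\langle B\mid R\rangle$ and that, for some constant $C$,

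$$\delta_K(n)=O\big(n^4L(Cn)\big).$$

This is the required upper bound.

### 4.2 Lower bound

**The case $d=\infty$.** Fold $\Sigma$ onto $\Delta$, and send $x,y,z,w$ to $s,s',u,v$ respectively. This retracts $A$ onto $S_\infty\times F(u,v)$, and $K$ onto $F(Y)\rtimes F(\sigma,\tau)$. The corridor argument of Step 3 gives an exponential lower bound for this retract, and hence for $K$.

**The case $d<\infty$.** We construct a 2-cocycle on $\widetilde Z$ and integrate it over a variant of the "tent" of [Br, ABDDY, BGL].

For a generator $a$ of the block, put $\lambda_a(k)=\mu(s^kas^{-k-1})$, with $\mu$ as in (1). Then $\lambda_s=0$, and $\lambda_{s'}$ is a polynomial of degree $d-1$. Define commuting operators $D_+$ and $D_-$ by

$$D_\pm f(k)=\pm f(k+1)-f(k),$$

and choose a polynomial $f$ of degree $d+1$ with $D_+^2f=\lambda_{s'}$. Let $\varepsilon\colon A\to\{\pm1\}$ send $x,y,z,w$ to $-1$ and all other generators to $1$.

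Define a 2-cochain $\eta$ as follows. On the square whose boundary reads $aba^{-1}b^{-1}$ from the vertex $g$, its value is $\varepsilon(g)\,\eta_{ab}(h(g))$, where $\eta_{ba}=-\eta_{ab}$ and

$$\eta_{au}=\lambda_a\quad(a\text{ in the block}),\qquad \eta_{yu}=D_-D_+f,\qquad \eta_{yz}=D_-^2f .$$

Use these formulas in both halves of $\Sigma$, and let $\eta$ vanish on all other squares.

We check that $\eta$ is a cocycle. On the boundary of the product of a block square $ab=ce$ with a $u$-edge, its value is

$$\pm\big(\lambda_a(k)+\lambda_b(k+1)-\lambda_c(k)-\lambda_e(k+1)\big)=0.$$

On the boundary of a cube spanned by commuting generators $a,b,c$, its value is

$$\pm\big(D_{\varepsilon(a)}\eta_{bc}-D_{\varepsilon(b)}\eta_{ac}+D_{\varepsilon(c)}\eta_{ab}\big)(k).$$

Among the torus pieces, non-zero terms occur only for $(s',y,u)$ and $(y,u,z)$. These give $D_+\eta_{yu}-D_-\eta_{s'u}=0$ and $-D_+\eta_{yz}+D_-\eta_{yu}=0$. On every face of the remaining cubes, $\eta$ vanishes.

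Since $\widetilde Z$ is contractible, we may define $I(\ell)$, for a loop $\ell$, to be the value of $\eta$ on any 2-chain bounded by $\ell$. For $g\in K$ we have $I(g\ell)=\pm I(\ell)$.

Fix a finite presentation of $K$ whose generators are words in $V$ and include all $ab^{-1}$ with $a,b\in\{x,y,z,w\}$. A null word $U$ traces a 1-cycle that is a signed sum of $\operatorname{Area}(U)$ $K$-translates of relator loops. Hence, for some constant $C$,

$$|I(U)|\le C\operatorname{Area}(U).\tag{3}$$

Now consider the grid in $\widetilde Z$ that is based at $x^{-2n}$ and is the product of the paths $(xy)^nx^{-2n}$ and $(wz)^nw^{-2n}$. Its vertex $(i,j)$, for $0\le i,j\le4n$, has height $2n-|i-2n|-|j-2n|$. Let $T$ be the union of the grid squares whose lowest vertex has height at least 0. The loop $\partial T$ has length $O(n)$ and alternates between heights 0 and 1. It therefore spells a null word of length $O(n)$ in the generators of $K$.

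Only the $(y,z)$-squares of $T$ contribute to $\eta(T)$, and they all have the same orientation. Their lowest vertices are the $(i,j)$ with $i,j$ odd, $i,j<2n$ and $i+j\ge2n$. At each of these vertices $\varepsilon=1$, and exactly $n-l$ of them have height $2l$. Thus

$$I(\partial T)=\pm\sum_{l=0}^{n-1}(n-l)\,(D_-^2f)(2l).$$

The operator $D_-$ preserves degree, so this is a polynomial in $n$ of degree $d+3$. By (3), $\delta_K(n)\succeq n^{d+3}$. This proves Theorem B. ∎
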